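# Integral Ricci pinching and nonexistence of admissible metrics in conformal geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Gursky and Yang proved that on a four-manifold an integral pinching of the Ricci tensor yields a conformal metric of positive Ricci curvature. We prove that this fails in every dimension $n\ge5$, however small the pinching constant. We also prove that, for $n\ge4$, sufficiently strong integral pinching yields a $k$-admissible conformal metric if and only if $k\le2$. The counterexamples are Einstein up to an arbitrarily small error outside an arbitrarily small set, where their Ricci curvature is bounded and almost nonnegative.

## 1. Introduction

Let $(\mathcal M,g)$ be a closed connected Riemannian manifold of dimension $n\ge4$, with conformal class $[g]$ and Yamabe constant $Y(g)$. Write
$$A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big)$$
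for its Schouten tensor, and $\lambda(A_g)$ for the eigenvalues of $A_g$. The fully nonlinear Yamabe problem asks for $\hat g\in[g]$ such that
$$f(\lambda(A_{\hat g}))=\varphi,\qquad \lambda(A_{\hat g})\in\Gamma. \tag{1.1}$$
Here $\varphi>0$, and $f$ is a concave, elliptic, symmetric function on an open convex cone $\Gamma\subset\mathbf R^n$. Our results involve only the cone. As in [W], we require that

(g1) $\Gamma_n\subset\Gamma\subset\Gamma_1$, in the notation of (1.2);

(g2) $\Gamma$ is invariant under permutations of the coordinates.

There are two basic examples.

(i) With $\sigma_j$ the elementary symmetric polynomials, let
$$\Gamma_k=\{\lambda\mid \sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}. \tag{1.2}$$
A metric with $\lambda(A)\in\Gamma_k$ is called *$k$-admissible*.

(ii) For $\delta\ge0$, let
$$\Sigma_\delta=\{\lambda\mid \min\lambda_i+\delta\textstyle\sum\lambda_i>0\}. \tag{1.3}$$
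Then $Ric>0$ exactly when $\lambda(A)\in\Sigma_{1/(n-2)}$.

Interior estimates for (1.1) with general $f$ are due to Chen [Ch] and X.-J. Wang [W]. Solvability has been proved on locally conformally flat manifolds [LL, GW], for cones which force positive Ricci curvature [GV2, W], and for $\sigma_2$ [STW]. Recent work treats manifolds with nonvanishing Weyl tensor [LN], and $\sigma_k$ up to the sharp dimension for compactness [CGW]. All of these results presuppose that the set
$$[g]_\Gamma=\{\hat g\in[g]\mid\lambda(A_{\hat g})\in\Gamma\}$$
of admissible metrics is nonempty. For geometric applications one wants to deduce this from a weaker hypothesis.

The model is the theorem of Chang, Gursky and Yang [CGY]; see also [GV1]. If $n=4$, $Y(g)>0$ and $\int\sigma_2(A_g)>0$, then $[g]$ contains a 2-admissible metric, and this metric has positive Ricci curvature. Equivalently, the hypothesis is that some metric in the class satisfies
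$$\Big\|Ric_g-\frac{R_g}{n}g\Big\|_{L^{n/2}}<\frac{Y(g)}{\sqrt{n(n-1)}}. \tag{1.4}$$

There are analogues in dimension three [CD, GeLW] and for locally conformally flat manifolds [GLW]. In higher dimensions, 2-admissibility is characterized by the sign of a nonlinear Yamabe constant [GeLW, GWW]. Duncan and Nguyen [DN] treat general cones under a pointwise hypothesis. Bour and Carron [BC] proved that (1.4) implies $b_1(\mathcal M)=0$ also for $n\ge5$, as it would if it produced a metric of positive Ricci curvature. It is therefore natural to ask whether (1.4), perhaps with a smaller constant, always yields a conformal metric with $Ric>0$, or a $k$-admissible one.

In this paper we answer both questions. For positive Ricci curvature the answer is negative for all $n\ge5$. For $k$-admissibility it is positive exactly when $k\le2$, which is the range in which $\sigma_k$ is variational on every manifold [BG].

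The results are stated in Section 2. Section 3 contains a growth estimate on the Riemannian Schwarzschild manifold. We construct the examples in Section 4, and show in Section 5 that they have no admissible conformal metric. Section 6 deals with $k=2$.

## 2. Main results

Our condition on the cone is
$$\Big(-\frac{n-3}2,\,1,\dots,1,\,0\Big)\notin\overline\Gamma. \tag{2.1}$$
We use the pinching condition
$$Y(g)>0,\qquad \|Ric_g-(n-1)g\|_{L^{n/2}}\le\varepsilon\,Y(g), \tag{2.2}$$
which implies (1.4) when $\varepsilon$ is small.

**Theorem 2.1.** *Let $n\ge4$ and let $\Gamma$ satisfy (g1), (g2) and (2.1). For every $\varepsilon>0$ there are a closed simply connected $n$-manifold $(\mathcal M,g)$, of diameter at most $C(n)$, and a set $K\subset\mathcal M$ such that*

*(i) $\operatorname{diam}K\le\varepsilon$ and $\operatorname{Vol}K\le\varepsilon\operatorname{Vol}\mathcal M$;*

*(ii) $|Ric_g-(n-1)g|\le\varepsilon$ outside $K$, and $-\varepsilon g\le Ric_g\le2n\,g$ on $K$;*

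*(iii) the pinching condition (2.2) holds;*

*(iv) no $C^2$ metric $\hat g$ conformal to $g$ satisfies $\lambda(A_{\hat g})\in\overline\Gamma$ everywhere.*

In particular, (1.1) has no solution in these conformal classes, for any $f$ and $\varphi$.

The entries of the vector in (2.1) have sum $\frac{n-1}2$. So (2.1) holds for $\Sigma_\delta$ exactly when $\delta<\frac{n-3}{n-1}$. For $\delta=\frac1{n-2}$ this means $n\ge5$, and we obtain the following.

**Theorem 2.2.** *For every $n\ge5$ and $\varepsilon>0$ there is a closed simply connected $n$-manifold satisfying (i)–(iii) whose conformal class contains no metric of nonnegative Ricci curvature.*

At the same vector, $\sigma_2=0$ and $\sigma_3=-\frac{n-1}6\binom{n-2}2<0$. Thus (2.1) holds for $\Gamma_k$ exactly when $k\ge3$. This threshold is sharp.

**Theorem 2.3.** *Let $n\ge4$ and $1\le k\le n$. The following are equivalent.*

*(a) There is $\varepsilon>0$ such that every closed $n$-manifold satisfying (2.2) has a $k$-admissible conformal metric.*

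*(b) $k\le2$.*

The implication from (a) to (b) follows from Theorem 2.1. The converse is a short consequence of [CGY] and [GeLW, GWW], which we give in Section 6.

*Remark 2.1.* By (i) and (ii), the average of $|Ric_g-(n-1)g|^p$ can be made arbitrarily small for any $p<\infty$. So a larger exponent does not help, even together with bounds on the Ricci curvature and the diameter.

*Remark 2.2.* A metric whose Ricci curvature is nonnegative, and positive at one point, is conformal to one of positive Ricci curvature [Au, E]; see also [DN]. Hence the lower bound $-\varepsilon g$ cannot be replaced by $0$ in Theorem 2.2.

*Remark 2.3.* The examples are connected sums of many copies of $S^2\times S^{n-2}$. These carry metrics of positive Ricci curvature in other conformal classes [SY], so the obstruction in Theorem 2.2 is a conformal one. The volumes of the examples tend to zero. We do not settle the corresponding questions on a fixed manifold, or with $\varepsilon$ depending on a lower bound for $Y(g)$.

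The idea of the proof is as follows. We insert many copies of the Schwarzschild metric, of size $s$ and at spacing $\ell$, into the product of $S^{n-1}$ with a short circle. The Einstein equation forces $s^{n-3}\approx\ell^{n-1}$. Because of its Weyl curvature, each copy makes an admissible conformal factor bend by an amount proportional to its gradient. Under (2.1) the total effect is unbounded as $\ell\to0$. The conformal factor then cannot carry positive curvature into $K$ from the rest of the manifold.

The use of Schwarzschild metrics over a collapsing circle goes back to Anderson [A]. In dimension four, positive Einstein metrics with unbounded second Betti number were recently constructed by Ozuch [O] and by Chu and Stern [CS]. We need only approximate solutions, and we construct them directly in all dimensions. The cumulative effect of the inclusions is analogous to the "strange term" of Cioranescu and Murat [CM].

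## 3. Growth estimate on the Schwarzschild manifold

From now on $m=n-1\ge3$ and
$$\xi_\alpha=(1-\alpha,1,\dots,1,0)\in\mathbf R^n,$$
so that (2.1) reads $\xi_{m/2}\notin\overline\Gamma$. For a symmetric tensor $T$ we write $T\in\overline\Gamma$ if its eigenvalues lie in $\overline\Gamma$. By (g1) and convexity,
$$T\in\overline\Gamma,\quad T'\ge T\quad\Longrightarrow\quad T'\in\overline\Gamma,\quad\operatorname{tr}T'\ge0. \tag{3.1}$$

We first recall the model metrics. For small $s\ge0$ let $V_s(z)=1-4z^{2-m}-s^2z^2$, and let $z_s$ be its smallest positive zero. Put
$$\beta=4\pi/V_0'(z_0),\qquad c_s=V_0'(z_0)/V_s'(z_s)=1+O(s^2).$$
The Riemannian Schwarzschild–de Sitter metric
$$\gamma_s=V_s^{-1}dz^2+z^2g_{S^{m-1}}+c_s^2V_s\,dt^2,\qquad t\in\mathbf R/\beta\mathbf Z, \tag{3.2}$$
satisfies $Ric=ms^2\gamma_s$. It closes smoothly at $z=z_s$, where $\sqrt{z-z_s}\,e^{2\pi it/\beta}$ is a smooth coordinate.

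The metric $\gamma_0$ is complete and Ricci flat on $Z=\mathbf R^2\times S^{m-1}$. Introduce $y\in\mathbf R^m$, with $\rho=|y|\ge1$, by $z=\rho(1+\rho^{2-m})^{2/(m-2)}$. Then
$$\gamma_0=(1+\rho^{2-m})^{\frac4{m-2}}|dy|^2+\Big(\frac{1-\rho^{2-m}}{1+\rho^{2-m}}\Big)^2dt^2. \tag{3.3}$$

Write $Z_R=\{\rho\le R\}$. We pull $\gamma_s$ back by the translation $z\mapsto z+z_s-z_0$, cut off so as to be the identity for $\rho\ge2$. Then $\gamma_s\to\gamma_0$ smoothly on each $Z_R$ as $s\to0$. For $\rho\ge2$ and $s\rho$ small,
$$\begin{aligned}\gamma_s={}&|dy|^2+c_s^2dt^2+4\rho^{2-m}\Big(\frac{|dy|^2}{m-2}-dt^2\Big)\\&+s^2\rho^2(d\rho^2-dt^2)+O\big((\rho^{2-m}+s^2\rho^2)^2\big),\end{aligned} \tag{3.4}$$
and each derivative of the remainder gains a factor $\rho^{-1}$.

In flat space, linear functions have Hessian in $\overline\Gamma$. The next lemma says that on $Z$ a function with Hessian in $\overline\Gamma$ must deviate from a linear function at a definite rate.

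**Lemma 3.1.** *Assume (2.1). There are $\alpha_0\in(1,\frac m2)$ and $c_1,R_0>0$, depending only on $\Gamma$, with the following properties.*

*(a) $\xi_\alpha\notin\overline\Gamma$ for all $\alpha>\alpha_0$.*

*(b) Let $R\ge R_0$, and let $s,\delta\ge0$ be sufficiently small, depending on $R$. Suppose that $v\in C^2(Z_{8R})$ satisfies $\nabla^2v+\delta\gamma_s\in\overline\Gamma$ with respect to $\gamma_s$. Then for every unit vector $a\in\mathbf R^m$,*
$$\max_{\rho=8R}(v-a\cdot y)-\max_{\rho=R}(v-a\cdot y)\ge c_1R^{2-\alpha_0}. \tag{3.5}$$

*Proof.* We test the inclusion against a divergence free tensor with values in the dual cone.

(i) *The dual cone.* Let $\Gamma^*=\{\omega\mid\omega\cdot\lambda\ge0\ \text{for all}\ \lambda\in\Gamma\}$. It is symmetric, lies in $\overline\Gamma_n$, and contains $e=(1,\dots,1)$. The diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalues. Hence
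$$\langle P,T\rangle\ge0\qquad\text{whenever }P\in\Gamma^*,\ T\in\overline\Gamma. \tag{3.6}$$

By (2.1) there is $\omega\in\Gamma^*$ with $\omega\cdot\xi_{m/2}<0$. Since $e\cdot\xi_{m/2}>0$, the vector $\omega$ is not a multiple of $e$. Its permutations therefore span $\mathbf R^n$, and their sum is a positive multiple of $e$. It follows that $e$ is an interior point of $\Gamma^*$.

Average $\omega$ over permutations of its middle $m-1$ entries, add a small positive multiple of $e$, and rescale. We may then assume
$$\omega=(\omega_1,1,\dots,1,\omega_n)\in\operatorname{int}\Gamma^*,\qquad\omega\cdot\xi_{m/2}<0.$$
Set $\alpha_0=1+(m-1)/\omega_1$. Then $\omega\cdot\xi_\alpha=\omega_1(\alpha_0-\alpha)$. This gives $1<\alpha_0<m/2$ and proves (a).

(ii) *A radial tensor.* Let $(b_1,1,\dots,1,b_n)$ be a smooth function of $\rho$ with values in the segment from $e$ to $\omega$, equal to $e$ for $\rho\le2$ and to $\omega$ for $\rho\ge3$. On $(Z,\gamma_0)$, let $P_0$ have eigenvalues $pb_1$, $p$, $pb_n$ in the radial, spherical and circle directions, where $p=p(\rho)$. The equation $\operatorname{div}P_0=0$ is
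$$\frac{d(pb_1)}{d\rho}+(m-1)\frac{d\log z}{d\rho}\,p(b_1-1)+\frac12\frac{d\log V_0}{d\rho}\,p(b_1-b_n)=0.$$
Take the solution with $p=1$ for $\rho\le2$. It is positive, and $P_0$ is smooth on $Z$. For $\rho\ge3$ it is a constant multiple of $z^{\alpha_0-m}V_0^{(\omega_n/\omega_1-1)/2}$. Thus
$$C^{-1}\rho^{\alpha_0-m}\le p\le C\rho^{\alpha_0-m}. \tag{3.7}$$

(iii) *A harmonic function.* By (3.3), the function $H=F(\rho)\,a\cdot y/\rho$ is harmonic when
$$\big((1-\rho^{4-2m})\rho^{m-1}F'\big)'=(m-1)(1-\rho^{4-2m})\rho^{m-3}F.$$
The point $\rho=1$ is regular singular with double exponent $0$. So there is a solution which is analytic and positive there, and the equation shows that it is increasing.

At infinity the exponents are $1$ and $1-m$, and the equation differs from the Euler equation by power series in $\rho^{4-2m}$. Since $F$ does not decay, after normalization the Frobenius expansion gives
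$$F=\rho+O(\rho^{5-2m}+\rho^{1-m}\log\rho),$$
with the corresponding bounds for derivatives. The function $H$ is bounded near the codimension two set $\{\rho=1\}$, so it is smooth and harmonic on all of $Z$. We have
$$|H-a\cdot y|\le C\rho^{2-m},\qquad|\nabla^2H|\le C\rho^{1-m}. \tag{3.8}$$

By symmetry, $\nabla H$ vanishes at the point $y=a$. Since $H$ is not constant, $\nabla^2H\not\equiv0$. Since $\gamma_0$ is Ricci flat, $\operatorname{div}\nabla^2H=0$.

As $\alpha_0>1$, (3.7) and (3.8) give $|\nabla^2H|\le Cp$. The segment from $e$ to $\omega$ is a compact subset of $\operatorname{int}\Gamma^*$. Hence, for a large constant $C_1$, the tensor $P=C_1P_0-\nabla^2H$ satisfies
$$P\in\operatorname{int}\Gamma^*,\qquad\operatorname{div}P=0,\qquad|P|\le C\rho^{\alpha_0-m}. \tag{3.9}$$

Let $\zeta(\rho)\ge0$ equal $1$ on $Z_{2R}$, vanish outside $Z_{4R}$, and satisfy $|\nabla^2\zeta|\le CR^{-2}$. The isometry $y\mapsto-y$ preserves $P_0$ and $\zeta$, and changes the sign of $H$. Therefore, for large $R$,
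$$\int\zeta\langle P,\nabla^2H\rangle=-\int\zeta|\nabla^2H|^2\le-c<0, \tag{3.10}$$
with $c$ independent of $R$.

(iv) *The estimate.* Fix $R$ large. Below, $o(1)$ tends to zero as $s,\delta\to0$, uniformly in $v$ and $a$.

Solve $\Delta_{\gamma_s}\tilde H=-n\delta$ in $Z_{8R}$ with boundary values $H$. Then $\tilde H=H+o(1)$ in $C^2$. By (3.1), $v-\tilde H$ is subharmonic, so
$$w=\max_{\rho=8R}(v-\tilde H)-(v-\tilde H)$$
is nonnegative and superharmonic. Let $w_0=\min_{\rho=R}w$. The weak Harnack inequality [GT, Theorem 8.18], applied along chains of balls, gives
$$\int_{Z_{4R}}w\le C_Rw_0,\qquad\int_{Z_{4R}\setminus Z_{2R}}w\le CR^mw_0. \tag{3.11}$$
The second constant is independent of $R$. Indeed, after lifting $t$ to $\mathbf R$ and dividing lengths by $R$, the metric is uniformly equivalent to the Euclidean one on $\{\frac12<|y|<8\}\times\mathbf R$, and $w$ is periodic in $t$ with period $\beta/R\le1$.

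For small $s$ we still have $P\in\Gamma^*$ with respect to $\gamma_s$ on $Z_{8R}$. Using (3.6) and integrating by parts in this metric, we get
$$0\le\int\zeta\langle P,\nabla^2v+\delta\gamma_s\rangle=\int\zeta\langle P,\nabla^2\tilde H+\delta\gamma_s\rangle-\int w\operatorname{div}\operatorname{div}(\zeta P).$$
When $s=0$, we have $\operatorname{div}\operatorname{div}(\zeta P)=\langle P,\nabla^2\zeta\rangle$. This vanishes on $Z_{2R}$ and is bounded by $CR^{\alpha_0-m-2}$. Thus (3.10) and (3.11) yield
$$c-o(1)\le\big(CR^{\alpha_0-2}+o(1)\big)w_0.$$
By (3.8), $w_0$ differs from the left side of (3.5) by at most $CR^{2-m}+o(1)$. Since $\alpha_0<m$, (3.5) follows. $\square$

## 4. Construction of the metrics

Let $(B,h)$ be a closed connected $m$-manifold, and let $\kappa\ge0$ be a smooth function on $B$ which is not identically zero. For a large integer $N$, define $\ell$ and $s$ by
$$N\ell^m=2\int_B\kappa,\qquad4s^{m-2}=b\,\ell^m,\qquad b=\frac1{(m-2)|S^{m-1}|}. \tag{4.1}$$
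Then $\ell\to0$ and $s/\ell\to0$ as $N\to\infty$.

In this section constants may depend on $h$ and $\kappa$, and $o(1)$ tends to zero uniformly as $N\to\infty$. In normal coordinates $x$, with $r=|x|$, the notation $T=O_*(\phi)$ means $|\partial^jT|\le C\phi\,r^{-j}$ for $j=0,1,2$.

We first choose the points at which the models are inserted. Let $G$ be a symmetric Green function with
$$\Delta_hG(\cdot,x')=\frac{\kappa}{\int\kappa}-\delta_{x'}.$$
It is obtained from the usual one by adding a smooth function of each variable. So it is bounded below, and near the pole
$$G=b\,r^{2-m}+O_*(r^{3-m}). \tag{4.2}$$

Let $x_1,\dots,x_N\in\operatorname{supp}\kappa$ minimize $\sum_{i\ne j}G(x_i,x_j)$. We call these points the centres, and write $r_i$ for the distance to $x_i$. Put
$$U=\ell^m\sum_jG(\cdot,x_j),\qquad U_i=\ell^m\sum_{j\ne i}G(\cdot,x_j),$$
$$\mu_i=U_i(x_i),\qquad\mu=\max_i\mu_i.$$
Away from the centres, $\Delta U=2\kappa$. Separation estimates for minimizing configurations are classical [D]; we include the proof of what we need.

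**Lemma 4.1.** *There is $c_0>0$ such that the following hold for large $N$.*

*(a) The distance between any two centres is at least $8c_0\ell$.*

*(b) $U_i-\mu_i=O_*(r_i^2)$ for $r_i\le4c_0\ell$, and $|\mu_i-\mu|\le C\ell^2$.*

*(c) $|\nabla^j(U-\mu)|\le C\ell^{2-j}$ for $j\le2$, wherever $\min_ir_i\ge c_0\ell$.*

*(d) For each compact set $F\subset\{\kappa>0\}$ there is $\Lambda$, independent of $N$, with $\min_ir_i<\Lambda\ell$ on $F$.*

*Proof.* By minimality, $U_i\ge\mu_i$ on $\operatorname{supp}\kappa$. Since $U_i$ is harmonic elsewhere, this holds on all of $B$.

Suppose that $d=\operatorname{dist}(x_i,x_j)$ is small. We have $\Delta U_i\le C-\ell^m\delta_{x_j}$. Green's representation of $U_i-\mu_i\ge0$ at the centre of $B_{2d}(x_i)$ gives
$$0\ge c\,\ell^md^{2-m}-Cd^2.$$
This proves (a).

In $B_{8c_0\ell}(x_i)$, the function $U_i-\mu_i$ is nonnegative, vanishes with its gradient at $x_i$, and has Laplacian $2(1-\frac1N)\kappa$. The Harnack and Schauder estimates bound its Hessian in $B_{4c_0\ell}(x_i)$. This gives the first part of (b).

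For every $i$ we have $U\ge U_i-C\ell^m$, so $U\ge\mu-C\ell^m$ on $B$. On the sphere $r_i=c_0\ell/2$ we have $U\le\mu_i+C\ell^2$. Hence $\mu-\mu_i\le C\ell^2$. Since $U$ is subharmonic outside these spheres, $|U-\mu|\le C\ell^2$ there. The Schauder estimates now give (c).

Finally, suppose that $x\in F$ and that $B_{\Lambda\ell}(x)$ contains no centre, where $\Lambda\ge2c_0$ is fixed and $N$ is large. On $B_{\Lambda\ell/2}(x)$ we have $\Delta U\ge\min_F\kappa>0$ and $|U-\mu|\le C\ell^2$. The maximum principle then bounds $\Lambda$ in terms of $F$, which proves (d). $\square$

On $B\times(\mathbf R/\beta s\mathbf Z)$, with circle coordinate $\tau$, let
$$g_0=h+d\tau^2,\qquad Q=\frac h{m-2}-d\tau^2.$$
The tensor $Q$ is parallel, and $\operatorname{div}(WQ)=\frac12d\operatorname{tr}(WQ)$ for every function $W$ on $B$. So if $|\nabla^jW|\le C\ell^{2-j}$ for $j\le2$, the linearization formula for the Ricci tensor gives
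$$Ric(g_0+WQ)=Ric_h-\tfrac12(\Delta W)Q+O(\ell^2). \tag{4.3}$$
Where $\min r_i\ge c_0\ell$, we set $g^{out}=g_0+(U-\mu)Q$. Its Ricci tensor is $Ric_h-\kappa Q+o(1)$.

Near $x_i$ we use normal coordinates of $h$, and write
$$g_E=|dx|^2+d\tau^2,\qquad Q_E=\frac{|dx|^2}{m-2}-d\tau^2,\qquad q=r^2(dr^2-d\tau^2).$$
Let $\nu_i=\mu_i-\mu$, and let $E_i=g_E+\nu_iQ_E$, which is a flat metric. By Lemma 4.1(b),
$$k_i:=g_0+(U_i-\mu)Q-E_i=O_*(r^2).$$

Define $\hat s_i$ and $s_i$ by
$$\hat s_i\,c_{\hat s_i}=s\sqrt{1-\nu_i},\qquad s_i=\hat s_i\Big(1+\frac{\nu_i}{m-2}\Big)^{-1/2}.$$
Both are $s(1+O(\ell^2))$. Remove a neighbourhood of the circle over $x_i$, and attach the model of Section 3 by $x=s_iy$, $\tau=st$. Doing this for all $i$ gives a closed manifold $\mathcal M_N$.

The metric $S_i=\hat s_i^2\gamma_{\hat s_i}$ satisfies $Ric=mS_i$. For $r\le C\ell$, (4.1) gives $\ell^2\le C(s/r)^{m-2}$. Hence (3.4) becomes
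$$S_i=E_i+b\,\ell^mr^{2-m}Q_E+q+O_*\big((s/r)^{2m-4}\big),\qquad3s\le r\le2c_0\ell. \tag{4.4}$$

Let $\chi:\mathbf R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. For $r\le2c_0\ell$ put
$$\eta=\chi\Big(\frac{\log(r/s)}{\log(\ell/s)}\Big),\qquad g^{in}=S_i+\eta\,(k_i-q).$$
Extend $\eta$ by $1$ to the rest of $\mathcal M_N$.

On the annulus $c_0\ell\le r\le2c_0\ell$ we have $\eta=1$, and (4.2) and (4.4) give
$$g^{in}-g^{out}=S_i-E_i-q-\ell^mG(\cdot,x_i)Q=O_*(\ell^3).$$
We join the two metrics there by a cut-off function of $r/\ell$. This changes the Ricci tensor by $O(\ell)$. Denote the resulting smooth metric by $g=g_N$.

**Lemma 4.2.** *The metric $g_N$ satisfies*
$$Ric_g=mg+\eta\,(Ric_h-\kappa Q-mg_0)+o(1). \tag{4.5}$$
*Moreover, $g=S_i$ where $r_i\le s^{2/3}\ell^{1/3}$, and $g=g_0+o(1)$ outside these sets. At a point whose nearest centre is $x_i$, with $3s\le r\le\Lambda\ell$,*
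$$|g-g_E|+r|\partial g|\le C_\Lambda(s/r)^{m-2}. \tag{4.6}$$

*Proof.* The last two assertions follow from the definition of $g$, (4.4) and Lemma 4.1. Formula (4.5) remains to be checked only for $s^{2/3}\ell^{1/3}\le r\le2c_0\ell$. In this range $(s/r)^{m-2}=o(1)$.

Let $L$ be the linearization of $Ric$ at $g_E$. It has constant coefficients and involves only second derivatives. If $S=g_E+O_*(\phi)$ with $\phi$ small, and $k=O_*(r^2)$, the coordinate formula for the Ricci tensor gives
$$Ric(S+k)=Ric(S)+Lk+O(\phi+r^2). \tag{4.7}$$

Taking $S=E_i$ and using (4.3), we find $Lk_i=Ric_h-\kappa Q+o(1)$. Next, $g_E+q$ agrees up to $O_*(r^4)$ with the unit sphere metric
$$(1-r^2)^{-1}dr^2+r^2g_{S^{m-1}}+(1-r^2)d\tau^2,$$
so $Lq=mg_E$. Finally, $r|\eta'|+r^2|\eta''|\le C/\log(\ell/s)=o(1)$. Taking $S=S_i$ in (4.7), we obtain
$$Ric(g^{in})=mS_i+\eta\,(Lk_i-Lq)+o(1),$$
which is (4.5). $\square$

## 5. Nonexistence of admissible metrics

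Theorem 2.1 will follow from a more general statement.

**Theorem 5.1.** *Let $\Gamma$ satisfy (g1), (g2) and (2.1). Suppose that the zero set of $\kappa$ has nonempty interior and is contained in $\{R_h<0\}$. Then for large $N$ there is no positive function $u\in C^2(\mathcal M_N)$ such that*
$$\nabla^2u+uA_g\in\overline\Gamma\quad\text{on }(\mathcal M_N,g_N). \tag{5.1}$$

For $\hat g=u^{-2}g$ we have
$$uA_{\hat g}=\nabla^2u+uA_g-\frac{|\nabla u|^2}{2u}g.$$
So by (3.1), $A_{\hat g}\in\overline\Gamma$ implies (5.1).

*Proof of Theorem 5.1.* We touch $u$ from above by a barrier and rule out every possible contact point.

(i) *The barrier.* Choose an open set $D$ with $\{\kappa=0\}\subset D$ and $\overline D\subset\{R_h<0\}$. Let $\Lambda\ge4c_0$ be given by Lemma 4.1(d) for $F=B\setminus D$.

Take a Morse function on $B$, and move its finitely many critical points into $B\setminus\operatorname{supp}\kappa$ by a diffeomorphism. Adding a small multiple of it to the constant $1$, we obtain $\psi_0$ with $\frac12\le\psi_0\le\frac32$ and
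$$|\nabla\psi_0|\ge a_0>0\ \text{ on }\operatorname{supp}\kappa,\qquad\Delta_h\psi_0+\frac{R_h}{2m}\psi_0<0\ \text{ on }\overline D. \tag{5.2}$$

Fix $\alpha\in(\alpha_0,\frac m2)$, and let $R$ be a large constant, chosen below independently of $N$. Let $\Omega$ be the complement in $\mathcal M_N$ of the sets $\{\rho<R\}$ in the $N$ models. On $\Omega$ define
$$\psi=\psi_0+s\,\Phi(d/s),$$
where
$$d=\min\{\Lambda\ell,r_1,\dots,r_N\},\qquad\Phi(\sigma)=\int_R^\sigma t^{1-\alpha}dt.$$
Since $\alpha>1$, we have $\psi=\psi_0+O(\ell)$.

Suppose that $u$ satisfies (5.1). After multiplying $u$ by a constant, we have $u\le\psi$ on $\Omega$, with equality at some point $X$. If $X$ is an interior point and $\tilde\psi\ge\psi$ is smooth near $X$, with equality at $X$, then (3.1) gives
$$\nabla^2\tilde\psi+uA_g\in\overline\Gamma\quad\text{at }X. \tag{5.3}$$

(ii) *Contact far from the centres.* Suppose that $d(X)=\Lambda\ell$. Then $X$ lies over $D$, and we may take $\tilde\psi=\psi_0+s\Phi(\Lambda\ell/s)$. Near $X$ we have $g=g_0+o(1)$ in $C^1$, and (4.5) gives
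$$R_g=R_h-\frac{2\kappa}{m-2}+o(1).$$
Since $\operatorname{tr}A_g=R_g/2m$, the tensor in (5.3) has negative trace by (5.2). This is impossible.

(iii) *Contact at an intermediate distance.* Suppose that $X$ is an interior point and $d(X)=r_i(X)<\Lambda\ell$. Take $\tilde\psi=\psi_0+s\Phi(r_i/s)$, and put $\sigma=r_i(X)/s\ge R/2$.

In the coordinates $(x,\tau)$ at $x_i$, the Euclidean Hessian of $s\Phi(r/s)$ has eigenvalues $s^{-1}\sigma^{-\alpha}\xi_\alpha$. By (4.6) the Christoffel symbols are $O(s^{-1}\sigma^{1-m})$. The quantities $\partial\tilde\psi$, $\partial^2\psi_0$ and $uA_g$ are bounded at $X$. Hence the eigenvalues of $s\sigma^\alpha(\nabla^2\tilde\psi+uA_g)$ at $X$ are
$$\xi_\alpha+O(\sigma^{\alpha+1-m})+O(s\sigma^\alpha),$$
with constants independent of $R$ and $N$.

The first error is small when $R$ is large, because $\alpha<m-1$. For the second, (4.1) gives
$$s\sigma^\alpha\le Cs^{1-\alpha}\ell^\alpha\le C\ell^{\frac{m-2\alpha}{m-2}}\to0. \tag{5.4}$$
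This is where $\alpha<m/2$ is used. Since $\xi_\alpha\notin\overline\Gamma$, we contradict (5.3) when $R$ and then $N$ are large.

(iv) *Contact on the boundary.* It remains to consider a point $X$ on $\{\rho=R\}$ in the $i$th model. For large $N$ we have $g=\hat s_i^2\gamma_{\hat s_i}$ on $Z_{8R}$, so $A_g=\frac12g$ there. Then (5.1) reads
$$\nabla^2u+\tfrac12\hat s_i^2u\,\gamma_{\hat s_i}\in\overline\Gamma.$$
On $\partial Z_{8R}$ we have $u\le\psi\le2$. Taking the trace and applying the maximum principle gives $\max u\le2+C_Rs^2\max u$ on $Z_{8R}$. So $u\le3$ there.

Set
$$a=\frac{\nabla\psi_0(x_i)}{|\nabla\psi_0(x_i)|},\qquad v=\frac{u-\psi_0(x_i)}{s_i|\nabla\psi_0(x_i)|}.$$
Since $x_i\in\operatorname{supp}\kappa$, (5.2) shows that $\nabla^2v+\delta\gamma_{\hat s_i}\in\overline\Gamma$ with $\delta=O(s)$. By Taylor's formula for $\psi_0$, we have $v-a\cdot y=o(1)$ at $X$, while on $\{\rho=8R\}$,
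$$v-a\cdot y\le a_0^{-1}\Phi(8R)+o(1)\le7a_0^{-1}R^{2-\alpha}+o(1).$$
Lemma 3.1 therefore gives
$$c_1R^{2-\alpha_0}\le7a_0^{-1}R^{2-\alpha}+o(1).$$
As $\alpha>\alpha_0$, this is false when $R$ and then $N$ are large. $\square$

*Proof of Theorem 2.1.* Let $B=S^m$, and let $h_0$ be the round metric of curvature $\frac m{m-2}$. For $h=h_0$ and $\kappa=m$ we have
$$Ric_h-\kappa Q=mg_0. \tag{5.5}$$
We modify these data near a point $o$. In the rest of the proof, $c$ and $C$ depend only on $n$.

Let $\theta>0$ be small. Choose a smooth function $\zeta(r)\in[-\theta,1]$, equal to $-\theta$ near $0$ and to $1$ for $r\ge\theta$, with $r|\zeta'|+r^2|\zeta''|\le\theta$. A slowly varying function of $\log r$ has these properties. In normal coordinates of $h_0$ at $o$, put
$$h=|dx|^2+\zeta(r)\,(h_0-|dx|^2).$$
As in (4.7), $Ric_h=\zeta Ric_{h_0}+O(\theta)$. At the origin, $R_h(o)=-\theta R_{h_0}<0$.

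Choose $0\le\kappa\le m$ with $\kappa=m$ outside $B_{2\theta}(o)$ and $\kappa\le\theta$ in $B_\theta(o)$. Let its zero set be a small closed ball about $o$ on which $R_h<0$. Take $(\mathcal M,g)=(\mathcal M_N,g_N)$ with $N$ large, and let $K$ be the part of $\mathcal M$ lying over $B_{2\theta}(o)$. Then (iv) follows from Theorem 5.1.

By (4.5) and (5.5), $Ric_g=mg+o(1)$ outside $K$. The eigenvalues of
$$Ric_h-\kappa Q=Ric_h-\frac\kappa{m-2}h+\kappa\,d\tau^2$$
lie everywhere between $-C\theta$ and $2m+C\theta$. By (4.5), $Ric_g$ is within $o(1)$ of a convex combination of this tensor and $mg$. This proves (ii) for small $\theta$.

Outside the $N$ copies of $Z_2$, we have $cg_0\le g\le Cg_0$. Each copy has diameter $O(s)$ and volume $O(s^n)$, and $Ns^n=o(s)$. A path in $B$ can be diverted around these copies with a bounded relative increase in length. Hence, for large $N$,
$$\operatorname{diam}\mathcal M\le C,\qquad\operatorname{diam}K\le C\theta,\qquad\operatorname{Vol}K\le C\theta^m\operatorname{Vol}\mathcal M.$$
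This proves (i). It also gives
$$\|Ric_g-mg\|_{L^{n/2}}\le\big(C\theta^{2m/n}+o(1)\big)(\operatorname{Vol}\mathcal M)^{2/n}. \tag{5.6}$$

On a closed $n$-manifold with $Ric\ge-g$ and diameter at most $C$, the Sobolev inequality holds in the form [SC]
$$(\operatorname{Vol}\mathcal M)^{2/n}\|\phi\|^2_{L^{2n/(n-2)}}\le C\int(|\nabla\phi|^2+\phi^2).$$
By (5.6) and Hölder's inequality, the term $\int(R_g-nm)\phi^2$ in the Yamabe functional can be absorbed when $\theta$ is small. So $Y(g)\ge c(\operatorname{Vol}\mathcal M)^{2/n}$, and (iii) follows from (5.6).

Finally, $\mathcal M$ is the boundary of $B'\times D^2$, where $B'$ is $S^m$ with $N$ disjoint balls removed. It is therefore the connected sum of $N-1$ copies of $S^{n-2}\times S^2$, which is simply connected. $\square$

## 6. Existence of 2-admissible metrics

To finish the proof of Theorem 2.3, it suffices to show that (2.2) with small $\varepsilon$ yields a 2-admissible metric. For $n=4$ this follows from [CGY], since (2.2) implies (1.4).

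For $n\ge5$ we use the following criterion ([GWW, Theorem 1.1]; see also [GeLW]). *If $Y(g)>0$ and*
$$\inf_{\hat g\in[g],\ R_{\hat g}>0}\ \operatorname{Vol}(\hat g)^{-\frac{n-4}n}\int\sigma_2(\lambda(A_{\hat g}))\,dv_{\hat g}>0, \tag{6.1}$$
*then $[g]$ contains a 2-admissible metric.*

Let $\hat g=e^{-2w}g$ and $d\mu=e^{(4-n)w}dv_g$. Write $A,\hat A$ for the two Schouten tensors and $J,\hat J$ for their traces with respect to $g$. Then
$$\hat A-A=\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g=\hat\nabla^2w-dw\otimes dw+\tfrac12|\nabla w|^2g.$$
The tensors $T=Jg-A$ and $\hat T=\hat Jg-\hat A$ are divergence free for $g$ and $\hat g$ respectively, and $\langle\hat T,A\rangle=\langle T,\hat A\rangle$. Denote the integral in (6.1) by $I$. Integration by parts gives
$$2I=\int\Big[\langle T,\hat A\rangle+\hat A(\nabla w,\nabla w)+\frac{n-3}2\hat J|\nabla w|^2\Big]d\mu,$$
$$\int\langle T,\hat A\rangle\,d\mu=\int\Big[2\sigma_2(A)+(n-3)T(\nabla w,\nabla w)-\frac{n-1}2J|\nabla w|^2\Big]d\mu.$$
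Integrating the divergence of $e^{(4-n)w}|\nabla w|^2\nabla w$ gives
$$\int(\hat A-A)(\nabla w,\nabla w)\,d\mu=\int\Big[\frac{n-4}4|\nabla w|^4-\frac12(\hat J-J)|\nabla w|^2\Big]d\mu.$$
Together these yield the known identity (cf. [GeLW])
$$2I=\int\Big\{2\sigma_2(A)+(n-4)\Big[\frac14|\nabla w|^4+\frac{\hat J+J}2|\nabla w|^2-A(\nabla w,\nabla w)\Big]\Big\}d\mu.$$

Let $E=Ric_g-(n-1)g$, so that $A=\frac12g+O(|E|)$. Put $\phi=e^{(4-n)w/4}$. If $\hat J>0$, the identity and Young's inequality give
$$I\ge c\int(|\nabla\phi|^4+\phi^4)\,dv_g-C\int|E|^2\phi^4\,dv_g, \tag{6.2}$$
with constants depending only on $n$.

For small $\varepsilon$, the definition of $Y=Y(g)$ and (2.2) imply
$$Y\|\chi\|^2_{L^{2n/(n-2)}}\le C\int(|\nabla\chi|^2+\chi^2)$$
for all smooth $\chi$. Take $\chi=\phi^{2(n-2)/(n-4)}$ and $p=\frac{4n}{n-4}$. The Cauchy–Schwarz inequality then gives
$$Y^2\|\phi\|_{L^p}^4\le C\int(|\nabla\phi|^4+\phi^4).$$
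By Hölder's inequality and (2.2), the last integral in (6.2) is at most $\varepsilon^2Y^2\|\phi\|_{L^p}^4$. Hence, for small $\varepsilon$,
$$I\ge cY^2\|\phi\|_{L^p}^4=cY^2\operatorname{Vol}(\hat g)^{\frac{n-4}n}.$$
This is (6.1), and Theorem 2.3 is proved. $\square$
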